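# The Optimal Load of Cache-Aided Combination Networks within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new delivery strategy is proposed for coded caching in combination networks. A server with $N$ files feeds $H$ relays, and each of the $K=\binom Hr$ subsets of $r$ relays serves one user with a cache of size $M$. The strategy assigns a *virtual cache* to every set of fewer than $r$ relays. These caches have different sizes but share one subpacketization, so the message sent to a relay can serve all the sets that exclude it at once. Each user obtains its file with an $r$-layer peeling decoder. By comparing the resulting load with a converse that holds for arbitrary codes, we prove that the optimal worst-case link load is

$$\Theta\!\left(\Big(1-\frac MN\Big)\frac{\nu^{1-1/r}}{r}\right),\qquad \nu=\min\Big\{K,\,N,\,\frac NM\Big\},$$

with absolute constants. More precisely, our load is within a factor of 10 of the optimum for all $H$, $r$, $N$ and $M$. The placement is uncoded, and the gain over the routing, multicast and relay-by-relay schemes in the literature can grow polynomially with the number of relays.

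## I. Introduction

Caching moves network traffic from busy hours to quiet ones by storing content near the users before their requests are known. Maddah-Ali and Niesen [1], [2] showed that caches also create coding opportunities, since one transmission can serve many users with different requests. When all users listen to one shared link, the resulting trade-off between memory and load is known within a factor of 2.00884 [3].

In practice, content reaches the users through intermediate nodes, and each user sees only part of what the server sends. The standard model for this situation is the *combination network* [4], [5], in which the server feeds $H$ relays and one user is attached to each set of $r$ relays. The objective is to minimize the load of the busiest link. To the best of our knowledge, even the order of the optimal load has remained open: for fixed $r$, the ratio between the known upper and lower bounds grows without bound with $H$. We determine this order for all parameters.

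### A. Related Work

Write $\mu=M/N$, and let $K'=\binom{H-1}{r-1}=rK/H$ be the number of users attached to one relay. Ji et al. [5] introduced the problem, proved a cut-set bound, and studied two strategies. One routes the missing data to each user. The other multicasts the whole shared-link message with an MDS code. With centralized placement and integer $K\mu$, their loads are

$$R_{\rm route}=\frac{K(1-\mu)}{H},\qquad R_{\rm mds}=\frac{K(1-\mu)}{r(1+K\mu)}. \tag{1}$$

Tang and Ramamoorthy [6], for $r$ dividing $H$, and Zewail and Yener [7], in general, run a separate shared-link scheme at each relay. For integer $K'\mu$ this gives

$$R_{\rm relay}=\frac{K(1-\mu)}{H(1+K'\mu)}. \tag{2}$$

For $N\ge K$ and $\mu\le 1/2$, the best of these loads has order $\min\{K',1/\mu\}/r$.

Later work refined both sides. Asymmetric coded placement [8] and placement delivery arrays [9] improve the load or the subpacketization. The closest work is that of Wan, Tuninetti, Ji and Piantanida [10]. They strengthened the converse under uncoded placement and proposed several delivery schemes, including ones that cancel interference across relays or reuse overheard messages as side information. They proved optimality or order-optimality in certain parameter ranges. We know of no earlier scheme that attains the exponent $1-1/r$, or of a gap that is independent of all the parameters.

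A related idea is that of Sahraei, Quinton and Gastpar [11], developed for non-uniform demands on a shared link. They label each subfile with several indices, one for each caching level. Unequal cache allocations then coexist with equal subfile sizes, and one coded message can serve different levels. Their users also decode intermediate descriptions first and then peel off the requested file. Our scheme has similar features for sets of relays, with one level for each set size. Our indices are independent, whereas those in [11] are nested.

Several of our ingredients are known. Lemma 1 below is the decentralized delivery of [2], with zero-padding for unequal caches as in [12]. Users that read a subset of caches and hear a common broadcast appear in multi-access caching [13]. Our two-relay example was suggested in part by the amortized secret-disclosure protocols of Applebaum and Arkis [14]. Our converse applies the shared-link argument of [15], [3] to the cuts of [5].

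### B. Our Contributions

We show that the cut-set approach gives the right order, and that the gap was on the achievability side.

- We construct a relay code that lets every set of $r$ relays deliver an *arbitrary* fraction $1/\nu$ of a common list of packets. Each relay carries only a fraction $O(\nu^{-1/r}/r)$ of the list (Section VI).
- Combined with standard uncoded placement, this code is within a factor of 10 of the best scheme, linear or not, for all parameters. Without caches and for $N\le K$, the ratio tends to 1 when $r$ and $N^{1/r}$ both grow (Section VIII).
- We prove that schemes in which users decode each relay separately can be worse than the optimum by a factor of order $H^{1-1/r}$ for fixed $r$ (Section VIII-A).

Sections II and III give the notation and the model, and Section IV works through an example. Sections V and VI describe the placement and the delivery. Section VII contains the converse and Section VIII the optimality result. Numerical results and concluding remarks follow in Sections IX and X.

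## II. Notation

We write $[n]=\{1,\dots,n\}$, $[m:n]=\{m,\dots,n\}$ and $x^+=\max\{x,0\}$. The length of a bit string $D$ is $|D|$. The symbol $\oplus$ denotes bitwise addition, with shorter strings padded by zeros. Entropies are in bits and are written $\mathsf H(\cdot)$. We use

$$\mu=\frac MN,\qquad \nu=\min\Big\{K,N,\frac NM\Big\},\qquad c_r=\frac{r}{(r-1)^{(r-1)/r}},$$

where $N/0=\infty$. Note that $\nu\ge1$, $c_r\ge 1$ and $c_2=2$.

## III. Model Description and Problem Statement

A server holds $N$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. It has a separate noiseless link to each of $H$ relays, which have no caches. Fix $r\in[2:H]$. The users are identified with the elements of

$$\mathcal K=\{k\subseteq[H]:|k|=r\},\qquad K=|\mathcal K|.$$

User $k$ has a noiseless link from each relay $h\in k$.

In the placement phase, user $k$ stores an arbitrary function $Z_k$ of the files, of at most $MF$ bits, where $0\le M\le N$. In the delivery phase, user $k$ requests file $d_k$, and the demand vector $\mathbf d$ becomes known to all nodes. The server sends to relay $h$ a message $X_h$, which is a function of the files and of $\mathbf d$. Each relay sends a function of its message to each of its users.

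The code has load $R$ if every link carries at most $RF$ bits for every $\mathbf d$. Forwarding $X_h$ unchanged respects this constraint. We may therefore assume that user $k$ decodes from $Z_k$ and $(X_h)_{h\in k}$.

A load is achievable if there is a sequence of codes with that load, with $F\to\infty$, whose error probability tends to zero for every user and every demand vector. Our goal is to characterize the infimum $R^*$ of the achievable loads.

## IV. Motivating Example: Two Relays per User and Fifty Files

Let $r=2$, $H=51$, $N=50$ and $M=0$. Each of the $1275$ pairs of relays must deliver one requested file. Routing has load $1275/51=25$. Sending the entire library with an MDS code has load $50/2=25$. We will achieve $9.5$.

Split each file into equal subfiles indexed by $(\sigma,e)\in[10]^{H}\times[2]$. The message to each relay has two parts.

The first part of $X_g$, called $C_g$, consists of all subfiles of all files with $\sigma_g=1$. It is one tenth of the library, so $|C_g|=5F$. Every user attached to relay $g$ receives it. We may thus treat $C_g$ as the cache of a virtual user $g$.

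The second part of $X_h$, called $E_h$, is a shared-link delivery message for the fifty virtual users $g\ne h$. In this message, virtual user $g$ requests half of the file $W_{d_{\{g,h\}}}$: the half with $e=1$ if $h<g$, and the half with $e=2$ otherwise. Let $D_{g,\mathcal T}$ be the part of this half for which $\{g'\neq h:\sigma_{g'}=1\}=\mathcal T$. Then

$$E_h=\Big(\bigoplus_{g\in\mathcal S}D_{g,\mathcal S\setminus\{g\}}\Big)_{\emptyset\ne\mathcal S\subseteq[H]\setminus\{h\}},$$

and

$$|E_h|=\frac F2\sum_{j=1}^{50}\binom{50}{j}\Big(\frac1{10}\Big)^{j-1}\Big(\frac9{10}\Big)^{51-j}\le4.5F.$$

User $\{g,h\}$ decodes one half of its file from $(C_g,E_h)$ and the other half from $(C_h,E_g)$. The load is at most $5+4.5=9.5$. A coded caching gain has appeared in a network without caches.

For larger $r$, what a pair of relays decodes can in turn act as a virtual cache, with which a third relay's message is decoded, and so on. Sending a separate message for each of these levels would cost an extra factor of order $r$. We avoid this by serving all levels with one message, for which we need a common subpacketization.

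## V. The Placement Strategy

We first record the multicast step, which will be used for both real and virtual users.

**Lemma 1.** *Let $\mathcal V$ be a finite set of receivers with parameters $\gamma_V\in(0,1)$. For $\mathcal T\subseteq\mathcal V$, put*

$$\pi(\mathcal T)=\prod_{U\in\mathcal T}\gamma_U\prod_{U\in\mathcal V\setminus\mathcal T}(1-\gamma_U).$$

*Suppose receiver $V$ wants a string $D_V$ that is partitioned into parts $D_{V,\mathcal T}$ of length $\pi(\mathcal T)|D_V|$. Suppose also that every receiver in $\mathcal T$ knows $D_{V,\mathcal T}$. Define*

$$E_{\mathcal S}=\bigoplus_{V\in\mathcal S}D_{V,\mathcal S\setminus\{V\}},\qquad\emptyset\ne\mathcal S\subseteq\mathcal V. \tag{3}$$

*Then receiver $V$ can recover $D_V$ from $(E_{\mathcal S})_{\mathcal S\ni V}$, and*

$$\sum_{\mathcal S}|E_{\mathcal S}|\le\max_{V\in\mathcal V}\frac{1-\gamma_V}{\gamma_V}|D_V|. \tag{4}$$

*Proof.* If $V\in\mathcal T$, receiver $V$ already knows $D_{V,\mathcal T}$. Otherwise, this part is a term of $E_{\mathcal T\cup\{V\}}$, and $V$ knows all the other terms. For $V\in\mathcal S$,

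$$|D_{V,\mathcal S\setminus\{V\}}|=\pi(\mathcal S)\frac{1-\gamma_V}{\gamma_V}|D_V|.$$

Hence $|E_{\mathcal S}|$ is at most $\pi(\mathcal S)$ times the right side of (4). The numbers $\pi(\mathcal S)$ sum to at most one. ∎

Assume for now that $\mu=u/v<1$ with integers $u\ge0$ and $v\ge1$, and that $v^K$ divides $F$.

> **Algorithm 1: The placement strategy**
>
> 1. If $\nu=\min\{K,N\}$, every user stores the first $\mu F$ bits of every file.
> 2. Otherwise $\nu=1/\mu$. Split every file into $v^K$ equal subfiles indexed by $\sigma\in[v]^{\mathcal K}$. User $k$ stores the subfiles with $\sigma_k\le u$.

In both cases each user stores exactly $MF$ bits. The delivery strategy needs only the following property of this placement.

**Lemma 2.** *Let $q=(1-\mu)F$. For every demand vector, the server can form a list of packets of $F/v^K$ bits each, with total length at most $\nu q$, that has the following property. For every user $k$ there is a sublist $Q_k$ of total length $q$ such that $Q_k$ and $Z_k$ determine $W_{d_k}$. The positions of $Q_k$ in the list do not depend on the contents of the files.*

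*Proof.* In the first case of Algorithm 1, list the uncached parts of the distinct requested files. There are at most $\min\{K,N\}=\nu$ of them. Let $Q_k$ be the uncached part of $W_{d_k}$.

In the second case, apply Lemma 1 with $\mathcal V=\mathcal K$, $\gamma_k=\mu$ and $D_k=W_{d_k}$. Here $D_{k,\mathcal T}$ consists of the subfiles stored by exactly the users in $\mathcal T$. Cut the strings $E_{\mathcal S}$ into packets. By (4), their total length is at most $(1-\mu)F/\mu=\nu q$. Let $Q_k$ consist of the $E_{\mathcal S}$ with $k\in\mathcal S$. All terms of a given $E_{\mathcal S}$ have the same length, so $|Q_k|=F\sum_{\mathcal T\not\ni k}\pi(\mathcal T)=q$. ∎

*Remark 1.* Each user needs only $q$ bits of a list that may have $\nu q$ bits. MDS multicast delivers the whole list to everyone, and so makes no use of this fact.

## VI. Delivery Strategy

It remains to convey $Q_k$ to user $k$ through its relays. The next lemma does so without using the real caches or any structure of the sublists.

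**Lemma 3.** *For every $\nu\ge1$ and $\delta>0$ there is an integer $S=S(H,r,\nu,\delta)$ with the following property. Consider a list of packets whose common length is divisible by $S$ and whose total length is at most $\nu q$. Let $(Q_k)_{k\in\mathcal K}$ be arbitrary sublists, each of total length at most $q$. Then there are binary linear functions $X_1,\dots,X_H$ of the packets such that $(X_h)_{h\in k}$ determines $Q_k$ for every $k$, and*

$$|X_h|\le(1+\delta)\,\frac{c_r}{(r!\,\nu)^{1/r}}\;\nu q\qquad\text{for all }h. \tag{5}$$

We first give the construction and bound the message lengths. Decodability is proved in Section VI-A.

**Sizes of the virtual caches.** For $a,b>0$, define

$$\gamma_i=i!\,a\,b^{\,i-1},\qquad i\in[r],$$

so that $\gamma_{i+1}=(i+1)b\gamma_i$. A set of $i<r$ relays will have a virtual cache containing a fraction $\gamma_i$ of the list. Consider first the values

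$$b^*=\Big(\frac{r-1}{r!\,\nu}\Big)^{1/r},\qquad a^*=\frac{b^*}{r-1}.$$

They give $\gamma_r=1/\nu\le1$ and $a^*+b^*=c_r(r!\nu)^{-1/r}$. They also give $\gamma_1<1$, because $(a^*)^r\le1/r!$. The ratios $\gamma_{i+1}/\gamma_i$ increase with $i$, so $\log\gamma_i$ is convex in $i$. It follows that $\gamma_i<1$ for every $i<r$.

By continuity, we can fix rational numbers $a\ge a^*$ and $b\ge b^*$ such that

$$\gamma_1,\dots,\gamma_{r-1}<1,\qquad\gamma_r\ge\frac1\nu,\qquad a+b\le(1+\delta)\frac{c_r}{(r!\nu)^{1/r}}. \tag{6}$$

**Subpacketization.** We use one index $\tau_A$ for every set $A\subseteq[H]$ with $1\le|A|\le r$. It takes values in $A\cup\{0\}$. The value $h\in A$ means that relay $h$ is responsible for supplying the sub-packet to the set $A$. The value $0$ means that the sub-packet is not assigned to $A$. Consider independent random indices such that, for each $h\in A$,

$$\mathbb P(\tau_A=h)=\begin{cases}\gamma_{|A|}/|A|,&|A|<r,\\ 1/r,&|A|=r,\end{cases} \tag{7}$$

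with the remaining probability on $0$.

All these probabilities are rational. Hence there are an integer $S$ and labels $\tau(1),\dots,\tau(S)$ such that $\tau(s)=(\tau_A(s))_A$ has exactly this joint distribution when $s$ is uniform on $[S]$. Split every packet into $S$ equal sub-packets, and give the $s$-th sub-packet the label $\tau(s)$. The labels are fixed and known to all nodes. Probabilities computed from (7) are now exact fractions of each packet.

**Virtual caches.** For $1\le|A|<r$, let $C_A$ consist of all sub-packets in the list with $\tau_A\ne0$. For $|A|=r$, let $C_A=Q_A$. In both cases, for $h\in A$, let $C_{A,h}$ consist of the sub-packets of $C_A$ with $\tau_A=h$. The strings $(C_{A,h})_{h\in A}$ partition $C_A$, and

$$|C_{A,h}|\le\frac{\gamma_{|A|}}{|A|}\,\nu q. \tag{8}$$

For $|A|<r$, this follows from (7). For $|A|=r$, it follows from $|C_{A,h}|\le q/r$ and $\gamma_r\nu\ge1$.

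**The message to relay $h$.** Relay $h$ serves the virtual users

$$\mathcal V_h=\{V\subseteq[H]\setminus\{h\}:1\le|V|\le r-1\}.$$

Virtual user $V$ has the cache $C_V$ and the parameter $\gamma_V=\gamma_{|V|}$. It requests

$$D_V=C_{V\cup\{h\},\,h}.$$

For $\mathcal T\subseteq\mathcal V_h$, let $D_{V,\mathcal T}$ consist of the sub-packets of $D_V$ whose labels satisfy $\{U\in\mathcal V_h:\tau_U\ne0\}=\mathcal T$.

We check the two hypotheses of Lemma 1. First, if $U\in\mathcal T$, then $D_{V,\mathcal T}$ is contained in $C_U$ by definition. Second, within any one packet, membership in $D_V$ depends only on the index $\tau_{V\cup\{h\}}$. The set $V\cup\{h\}$ contains $h$, so it is not in $\mathcal V_h$. Its index is therefore independent of $(\tau_U)_{U\in\mathcal V_h}$, which gives $|D_{V,\mathcal T}|=\pi(\mathcal T)|D_V|$.

Let $E_h$ be the concatenation of the strings (3) for this instance. For a virtual user with $|V|=i$, inequality (8) gives

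$$\frac{|D_V|}{\gamma_i}\le\frac{\gamma_{i+1}}{(i+1)\gamma_i}\,\nu q=b\,\nu q.$$

This bound is the same at every level $i$. By (4), $|E_h|\le b\nu q$. We set

$$X_h=(C_{\{h\}},E_h).$$

Since $|C_{\{h\}}|\le a\nu q$, we have $|X_h|\le(a+b)\nu q$. Together with (6), this proves (5).

> **Algorithm 2: The delivery strategy**
>
> 1. Form the packet list and the sublists $Q_k$ of Lemma 2.
> 2. Split and label the packets according to (7).
> 3. For each relay $h$, compute $E_h$ from (3), with receivers $\mathcal V_h$ and requests $D_V=C_{V\cup\{h\},h}$.
> 4. Send $X_h=(C_{\{h\}},E_h)$ to relay $h$, which forwards it to its users.

### A. Correctness

A user first recovers its sublist by peeling, and then uses its real cache.

*Decoding Step 1.* We claim that $(X_h)_{h\in A}$ determines $C_A$ whenever $1\le|A|\le r$. The proof is by induction on $|A|$. If $A=\{h\}$, then $C_A$ is part of $X_h$.

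Let $|A|\ge2$. Fix $h\in A$ and put $V=A\setminus\{h\}$, which belongs to $\mathcal V_h$. By induction, the messages $(X_g)_{g\in V}$ determine $C_V$. By Lemma 1, $C_V$ and $E_h$ determine $D_V=C_{A,h}$. As $h$ ranges over $A$, these strings make up $C_A$, and the claim follows.

Taking $A=k$ shows that user $k$ recovers $Q_k$. This completes the proof of Lemma 3. ∎

*Decoding Step 2.* By Lemma 2, user $k$ recovers $W_{d_k}$ from $Q_k$ and $Z_k$.

### B. Achievable Load

When $\nu$ is small, MDS multicast of the list is cheaper than Algorithm 2. The following theorem takes the better of the two.

**Theorem 1.** *For all $H\ge r\ge2$, $N\ge1$ and $0\le M\le N$,*

$$R^*\le R_{\rm ach}:=\frac{(1-\mu)\,\nu}{y},\qquad y=\max\Big\{r,\ \frac{(r!\,\nu)^{1/r}}{c_r}\Big\}. \tag{9}$$

*Every load above $R_{\rm ach}$ is achievable with uncoded placement, linear delivery and zero error.*

*Proof.* The case $\mu=1$ is trivial. Let $\mu<1$ be rational. Lemmas 2 and 3 give the load $(1+\delta)(1-\mu)\nu c_r/(r!\nu)^{1/r}$ for every $\delta>0$, whenever $Sv^K$ divides $F$.

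Alternatively, encode the list of Lemma 2 with an $(H,r)$ MDS code over a sufficiently large binary extension field, and send one coded part to each relay. Every user recovers the whole list, and the load is at most $(1-\mu)\nu/r$.

For irrational $\mu$, use rational cache sizes that increase to $M$, and note that $R_{\rm ach}$ is continuous in $M$. ∎

*Remark 2.* The factor $r!$ in (5) arises because a set of $i$ relays gathers its virtual cache from $i$ different subsets, one for each relay that it leaves out. The cost $b$ is paid only once because (4) involves a maximum over the levels rather than a sum. Both features are used to obtain a gap that does not grow with $r$.

## VII. Converse Bound

Fix $x$ relays, and consider $s$ users whose relays all lie among them. An auxiliary user who hears these $x$ relays can take the caches of the $s$ users one at a time and decode one new file with each. Every such file must be paid for by the $x$ messages, except for what the caches taken so far reveal about it. This is the argument of [15], [3], applied to a cut of [5]. We include the proof for completeness.

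**Theorem 2.** *For all integers $x\in[r:H]$ and $1\le s\le\min\{N,\binom xr\}$,*

$$R^*\ge\frac1x\sum_{j=1}^s\Big(1-\frac{jM}{N-j+1}\Big)^+. \tag{10}$$

*Proof.* Choose $s$ distinct users contained in $[x]$. Denote their caches by $Z_1,\dots,Z_s$ and their demands by $d_1,\dots,d_s$. All other users request file 1. Put $P_j=(Z_i,W_{d_i})_{i<j}$. For fixed demands and any discrete random variable $X$, the chain rule gives

$$\mathsf H(X)\ge\sum_{j=1}^sI(X;Z_j,W_{d_j}\mid P_j)\ge\sum_{j=1}^sI(X;W_{d_j}\mid Z_j,P_j). \tag{11}$$

Take $X=(X_1,\dots,X_x)$. The $j$-th user decodes from $X$ and $Z_j$, so Fano's inequality yields

$$xRF\ge\sum_{j=1}^s\mathsf H(W_{d_j}\mid Z_j,P_j)-o(F). \tag{12}$$

Average (12) over all choices of distinct $d_1,\dots,d_s$. Once $d_1,\dots,d_{j-1}$ are fixed, $d_j$ is uniform on a set $\mathcal N$ of $N-j+1$ indices, and the variables $Z_j,P_j$ do not depend on its value. Moreover,

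$$\sum_{n\in\mathcal N}\mathsf H(W_n\mid Z_j,P_j)\ge\mathsf H\big((W_n)_{n\in\mathcal N}\mid Z_j,P_j\big)\ge(N-j+1)F-jMF.$$

Since entropies are nonnegative, the average of the $j$-th term in (12) is at least $F\big(1-jM/(N-j+1)\big)^+$. Divide by $xF$ and let $F\to\infty$. ∎

## VIII. Optimality Result

We now compare Theorems 1 and 2. We begin with two elementary estimates and their consequence for networks without caches.

**Proposition 1.**

1. *For every $\theta>0$, we have $c_r\theta^{1/r}\le1+\theta$. In particular, $c_r\le2$.*
2. *For every real $w\in(0,K]$, there is an integer $x\in[r:H]$ with $\binom xr\ge w$ and $x\le(r!\,w)^{1/r}+r$.*

*Proof.* For the first part, apply the inequality of arithmetic and geometric means to $\theta$ and $r-1$ copies of $1/(r-1)$.

For the second part, put $z=(r!w)^{1/r}$ and $x'=\lceil z\rceil+r-1$. Then $r\le x'\le z+r$ and

$$r!\binom{x'}r\ge(x'-r+1)^r\ge z^r=r!\,w.$$

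Since $\binom Hr\ge w$, the choice $x=\min\{x',H\}$ works. ∎

**Corollary 1.** *If $M=0$ and $N\le K$, then*

$$\frac{N}{(r!N)^{1/r}+r}\le R^*\le\frac{c_r\,N}{(r!N)^{1/r}}.$$

*In particular, $R^*=(1+o(1))N/(r!N)^{1/r}$ when $r\to\infty$ and $N^{1/r}\to\infty$.*

*Proof.* The upper bound follows from Theorem 1 with $\nu=N$. For the lower bound, use Theorem 2 with $s=N$ and the integer $x$ that Proposition 1 gives for $w=N$. The last statement follows from $(r!)^{1/r}\ge r/e$ and $c_r^r=r\big(1+\frac1{r-1}\big)^{r-1}\le er$. ∎

**Theorem 3.** *For all $H\ge r\ge2$, $N\ge1$ and $0\le M\le N$,*

$$\frac{R_{\rm ach}}{10}\le R^*\le R_{\rm ach}. \tag{13}$$

*Consequently,*

$$\frac1{10}\cdot\frac{(1-\mu)\,\nu^{1-1/r}}{r}\ \le\ R^*\ \le\ 2e\cdot\frac{(1-\mu)\,\nu^{1-1/r}}{r}. \tag{14}$$

*Proof.* The upper bound in (13) is Theorem 1. For the lower bound we consider two regimes.

**Regime 1: $\nu\le4$.** Theorem 2 with $x=r$ and $s=1$ gives

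$$R^*\ge\frac{1-\mu}r\ge\frac{(1-\mu)\nu}{4y}=\frac{R_{\rm ach}}4.$$

**Regime 2: $\nu>4$.** Let $s=\lceil\nu/2\rceil$, so that $s\le\nu\le N$. Take $x$ from Proposition 1 with $w=\nu/2$. Since $\binom xr$ is an integer, $\binom xr\ge s$. The first part of the proposition, with $\theta=1/2$, gives

$$x\le c_r2^{-1/r}\,\frac{(r!\nu)^{1/r}}{c_r}+r\le\frac32y+y=\frac52y. \tag{15}$$

Next, let $m=\max\{M,1\}$. The definition of $\nu$ implies $N\ge\nu m$. Therefore

$$N-M\ge(\nu-1)m\ge\frac{(\nu-1)(M+1)}2.$$

Each term of (10) can now be bounded as

$$\Big(1-\frac{jM}{N-j+1}\Big)^+\ge\frac{N-M-(j-1)(M+1)}{N}\ge(1-\mu)\Big(1-\frac{2(j-1)}{\nu-1}\Big).$$

The sum over $j\in[s]$ is thus at least $(1-\mu)s(\nu-s)/(\nu-1)$. Since $|s-\nu/2|<1$ and $\nu>4$,

$$s(\nu-s)\ge\frac{\nu^2}4-1\ge\frac{\nu(\nu-1)}4.$$

Combining this with (10) and (15), we obtain

$$R^*\ge\frac{(1-\mu)\nu}{4x}\ge\frac{(1-\mu)\nu}{10y}=\frac{R_{\rm ach}}{10}.$$

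This proves (13). Finally, $1\le c_r\le2$ and $r/e\le(r!)^{1/r}\le r$ imply $r\nu^{1/r}/(2e)\le y\le r\nu^{1/r}$, which gives (14). ∎

### A. Decoding across relays is necessary

In Algorithm 2, a user needs the messages of some relays in order to decode those of the others. We show that this feature cannot be removed. Call a sequence of codes *relay-wise* if, for every demand vector and every user $k$,

$$\sum_{h\in k}I(W_{d_k};X_h\mid Z_k)\ge\mathsf H(W_{d_k}\mid Z_k)-o(F). \tag{16}$$

This holds whenever the user recovers a function of its requested file from each pair $(X_h,Z_k)$ separately, and these functions together with $Z_k$ determine the file. Routing and the schemes of [6], [7] are of this kind.

**Theorem 4.** *The load $R$ of a relay-wise sequence of codes satisfies, for every $s\in[K']$,*

$$R\ge\frac{s(1-\mu)}r-\frac{s(s+1)(M+1)}{2N}. \tag{17}$$

*Proof.* Choose a relay $h$ uniformly at random, and then a uniformly random ordered list of $s$ distinct users attached to it. Independently, choose all demands independently and uniformly from $[N]$. Information quantities are evaluated for each fixed outcome of these choices, and $\mathbb E$ denotes the average over the outcomes.

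Use the notation of (11), with $X=X_h$. By the chain rule,

$$I(X_h;W_{d_j}\mid Z_j,P_j)\ge I(X_h;W_{d_j}\mid Z_j)-I(P_j;W_{d_j}\mid Z_j). \tag{18}$$

Given the identity of the $j$-th user, $h$ is uniform among its $r$ relays. Hence (16) and the bound $\sum_n\mathsf H(W_n\mid Z_j)\ge(N-M)F$ give

$$\mathbb E\,I(X_h;W_{d_j}\mid Z_j)\ge\frac{(1-\mu)F}r-o(F).$$

The pair $(Z_j,P_j)$ has entropy at most $j(M+1)F$ and does not depend on the value of $d_j$. Since the files are independent,

$$\mathbb E\,I(P_j;W_{d_j}\mid Z_j)\le\mathbb E\,\frac1N\sum_{n=1}^NI(Z_j,P_j;W_n)\le\frac{j(M+1)F}N.$$

Substitute both estimates into the average of (18), sum over $j$, and apply (11) with $\mathsf H(X_h)\le RF$. Letting $F\to\infty$ gives (17). ∎

Fix $r$, take $N\ge K$ and $\mu=1/K'$, and let $H\to\infty$. Then $M\ge1$ and $\nu=K'$. With $s=\lfloor K'/(2r)\rfloor$, Theorem 4 shows that every relay-wise scheme has load at least $(1-o(1))K'/(4r^2)$, whatever its placement. Theorem 3 gives $R^*\le2e(K')^{1-1/r}/r$. The ratio is therefore at least of order $(K')^{1/r}$, that is, of order $H^{1-1/r}$.

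## IX. Numerical Results

Table I compares the loads at $\mu=1/K'$ for a large library. At this point (2) equals $(K'-1)/(2r)$, which is smaller than both expressions in (1). The last column is the bound (10) in the limit $N\to\infty$, with $s=\binom xr$ and the indicated value of $x$.

**Table I.** Link loads at $M/N=1/K'$.

| $r$ | $H$ | $N/M$ | $R_{\rm relay}$ [6], [7] | $R_{\rm ach}$ | Lower bound |
|---|---|---|---|---|---|
| 2 | 21 | 20 | 4.75 | 6.01 | 1.50 ($x=6$) |
| 2 | 51 | 50 | 12.25 | 9.80 | 2.52 ($x=9$) |
| 2 | 201 | 200 | 49.75 | 19.90 | 5.26 ($x=17$) |
| 2 | 801 | 800 | 199.75 | 39.95 | 10.71 ($x=33$) |
| 3 | 26 | 300 | 49.83 | 46.45 | 11.58 ($x=12$) |
| 3 | 101 | 4950 | 824.83 | 302.0 | 79.8 ($x=30$) |

In the smallest network, the relay-by-relay scheme is still the better choice. As $H$ grows, its ratio to the lower bound diverges. The ratio for the proposed scheme stays near 4 throughout the table.

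## X. Concluding Remarks

We have characterized the optimal load of cache-aided combination networks within a factor of 10. For fixed $r$, $M\ge1$ and sufficiently many users, the load scales as $(N/M)^{1-1/r}$ for small $M/N$, and uncoded placement suffices to attain this order. The gain comes from running coded caching a second time among the relays, with one subpacketization shared by virtual caches of different sizes.

Two questions remain open. The first is the exact trade-off, which our bounds do not determine. The second concerns file size: our construction uses a number of sub-packets that is at least exponential in $K$, and we do not know how much of the gain survives with short files.
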